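\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{open1}{Open Question 1}
\newtheorem*{open2}{Open Question 2}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}

\begin{document}

\title[The amoeba formula on generic shapes]{The amoeba formula for unperturbed multilevel Toeplitz matrices on generic shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The amoeba formula of Wang, Song and Wang predicts the limiting eigenvalue distribution of a non-Hermitian multilevel Toeplitz band matrix on a large domain of generic shape. We treat all scalar symbols whose support is symmetric and generates the lattice, and we do not perturb any matrix entry. In every dimension $d\geqslant2$, the formula holds on any convex body after a change of shape in a boundary layer of vanishing relative width. For a Baire generic Jordan domain in the plane, it holds along a set of dilation factors of upper density one.
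\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $f(z)=\sum_k c_kz^k$ be a Laurent polynomial in $d$ variables and let $T=(c_{x-y})_{x,y\in\Z^d}$. Each finite set $\Lambda\subset\Z^d$ gives a multilevel Toeplitz matrix $T_\Lambda=(c_{x-y})_{x,y\in\Lambda}$. The normalized counting measure $\rho_\Lambda$ of its eigenvalues is $\frac1{2\pi}\Delta U_\Lambda$, where
$$U_\Lambda(\lambda)=\frac1{|\Lambda|}\log|\det(T_\Lambda-\lambda)|.$$
The problem is to describe $\rho_\Lambda$ when $\Lambda$ is large.

If $f$ is real on the torus $\T^d$, the answer is given by Szeg\H{o}'s theorem, which holds along every F{\o}lner sequence \cite{Bed}. For complex $f$ and $d=1$, Schmidt and Spitzer \cite{SS} found the limit of the spectra in 1960, and Hirschman \cite{Hir} found the limiting measure in 1967. For complex $f$ and $d\geqslant2$ the shape of $\Lambda$ matters, as physicists have observed in their work on the non-Hermitian skin effect \cite{ZYF,XXH}.

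In 2022, Wang, Song and Wang \cite{WSW} proposed an answer in terms of the Ronkin function
$$N(\lambda,\mu)=\int_{\T^d}\log|f(e^{\mu_1}z_1,\dots,e^{\mu_d}z_d)-\lambda|,\qquad \lambda\in\C,\ \mu\in\R^d.$$
Here and below, integrals over $\T^d$ are taken with respect to normalized Haar measure. Put
$$\Phi(\lambda)=\min_{\mu\in\R^d}N(\lambda,\mu),\qquad \rho_f=\frac1{2\pi}\Delta\Phi.$$
Their \emph{amoeba formula} says that $U_\Lambda\to\Phi$ and $\rho_\Lambda\to\rho_f$ for samples of generic shape; see also Hu \cite{Hu}. They supported it by a formal use of Szeg\H{o}'s theorem and by computations on a disk and on a square with a random boundary potential. Xiong, Xing and Hu \cite{XXH} pointed out that Szeg\H{o}'s theorem does not apply inside the limiting spectrum, which usually has positive area. They also showed that parallelograms can have different limiting spectra, and they discuss the resulting debate. We know of no proof in the literature that the formula describes the unperturbed matrices $T_\Lambda$ on generic shapes.

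\subsection{Main Results}

Let $S=\{k\ne0:c_k\ne0\}$. We always assume that
\begin{equation}\label{hyp}
d\geqslant2,\qquad S=-S,\qquad S\text{ generates }\Z^d.
\end{equation}
No relation between $c_k$ and $c_{-k}$ is required, and the coefficients need not be generic. The single-band model of \cite{WSW} satisfies (\ref{hyp}). We prove the following.

$\bullet$ Along every F{\o}lner sequence, $\limsup U_\Lambda\leqslant\Phi$. This elementary bound is Theorem \ref{upper}.

$\bullet$ Let $\Omega$ be a bounded convex domain in $\R^d$ or a Jordan domain in $\R^2$. Then $L\Omega\cap\Z^d$ can be changed within distance $o(L)$ of its boundary so that $U_\Lambda\to\Phi$ and $\rho_\Lambda\to\rho_f$ as $L\to\infty$. This is Theorem \ref{main1}. Hence $\Phi$ is the largest limiting potential, and it is attained with each of these macroscopic shapes.

$\bullet$ For a Baire generic Jordan domain, with no change of shape, the amoeba formula holds along a sequence of integer dilation factors. The sequence has upper density one if the center of dilation is not a rational point. This is Theorem \ref{main2}.

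So the prediction of \cite{WSW} holds in the sense of category: $\rho_f$ is the only possible limit for a generic planar shape. We do not prove convergence along all dilation factors for a fixed domain, and we do not decide the case of the round disk.

The difficulty is to bound $|\det(T_\Lambda-\lambda)|$ from below for many $\lambda$ at once. Section 2 contains a uniqueness lemma for irrational half-spaces. In Section 3 we use it to show that, on a polytope with irrational facets, the determinant becomes large once a few well separated rows and columns are added. The resulting minors are not principal, and they depend on $\lambda$. In Section 4 we add sites outside the polytope so that a single principal minor nearly dominates any prescribed number of them. Section 5 completes the proofs.

\subsection{Preliminaries}

After an affine change of $f$ we may assume that $c_0=0$ and $\sum|c_k|\leqslant1$. We identify $u\in\ell^2(\Z^d)$ with $\sum u(x)z^x\in L^2(\T^d)$. Then $T$ is multiplication by $f$ and $\|T\|\leqslant1$. Let $P$ be the convex hull of $S$; it contains $0$ in its interior.

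For finite $I,J\subset\Z^d$, let $T_{I,J}$ be the submatrix with rows $I$ and columns $J$. If $|I|=|J|$, put $D_{I,J}(\lambda)=\det(T-\lambda)_{I,J}$, which is defined up to sign. The principal minor $D_{I,I}$ is written $D_I$, and $D_\emptyset=1$. A superscript $\mu$ means that $f(z)$ is replaced by $f(e^\mu z)$. Thus $T^\mu$ has entries $e^{\mu\cdot(x-y)}c_{x-y}$, and
\begin{equation}\label{gauge}
D^\mu_{I,J}=\exp\Big(\sum_{x\in I}\mu\cdot x-\sum_{y\in J}\mu\cdot y\Big)D_{I,J}.
\end{equation}

The function $N$ is jointly continuous \cite{Boyd}. It is convex in $\mu$, and $N(\lambda,\mu)\geqslant\log|c_k|+k\cdot\mu$ for every vertex $k$ of $P$ \cite{PR}. So the minimum defining $\Phi$ is attained, the minimizers are bounded when $\lambda$ is bounded, and $\Phi$ is continuous.

Each $U_\Lambda$ is an average of functions $\log|\lambda-a|$ with $|a|\leqslant1$. Hence the $U_\Lambda$ are bounded in $L^2_{\rm loc}(\C)$. We shall use the following standard fact, see Theorem 4.1.9 in \cite{Hor}.

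\begin{lemma}\label{compact}
Let $v_n$ be subharmonic on $\C$, locally uniformly bounded above and bounded in $L^1_{\rm loc}$. Then a subsequence converges in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function $v$. Along this subsequence, $\limsup v_n(\lambda_n)\leqslant v(\lambda)$ whenever $\lambda_n\to\lambda$.
\end{lemma}

The letters $c$ and $C$ denote positive constants independent of $L$.

\section{The Ronkin Function}

\subsection{The Upper Bound}

Recall that $\Lambda_L$ is a F{\o}lner sequence if $|(\Lambda_L+k)\setminus\Lambda_L|=o(|\Lambda_L|)$ for each $k\in\Z^d$.

\begin{lemma}\label{szego}
Let $\Lambda_L$ be a F{\o}lner sequence, let $M_L=T^\mu_{\Lambda_L}-\lambda$, and let $\eta_L\geqslant0$ tend to $0$. Then
$$\limsup_{L\to\infty}\frac1{2|\Lambda_L|}\log\det(M_L^*M_L+\eta_L^2)\leqslant N(\lambda,\mu).$$
\end{lemma}

\begin{proof}
Put $F(z)=f(e^\mu z)-\lambda$. For fixed $j$, all but $o(|\Lambda_L|)$ diagonal entries of $(M_L^*M_L)^j$ equal $\int|F|^{2j}$, and all are bounded. By polynomial approximation,
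$$\frac1{|\Lambda_L|}\log\det(M_L^*M_L+\delta)\to\int\log(|F|^2+\delta)$$
for each $\delta>0$. Now let $\delta\to0$.
\end{proof}

Taking $\eta_L=0$ and using (\ref{gauge}), we obtain the upper bound.

\begin{theorem}\label{upper}
For every F{\o}lner sequence and every $\lambda\in\C$, we have $\limsup U_{\Lambda_L}(\lambda)\leqslant\Phi(\lambda)$.
\end{theorem}

\subsection{Irrational Half-Spaces}

Call $\lambda$ \emph{regular} if it is not a critical value of $f$ on $(\C\setminus\{0\})^d$ and $N(\lambda,\cdot)$ is differentiable on $\R^d$.

\begin{lemma}\label{regular}
Almost every $\lambda$ is regular.
\end{lemma}

\begin{proof}
Critical values form a null set by Sard's theorem. Put $F=f-\lambda$ and $\T_\mu=e^\mu\T^d$. By Jensen's formula and dominated convergence, $\partial N/\partial\mu_j$ exists at $\mu$ if $F$ has no zero on almost every circle of $\T_\mu$ in the $j$-th coordinate direction. If this holds for all $j$, the convex function $N(\lambda,\cdot)$ is differentiable at $\mu$.

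It holds in two cases. The first is when $\lambda$ is not a critical value of $f:\T_\mu\to\R^2$, because the zero set then has codimension two. For the second, write $\widetilde h(z)=\overline{h(e^{2\mu}/\bar z)}$, so that $\widetilde h=\bar h$ on $\T_\mu$. If $F$ and $\widetilde F$ are coprime, their ideal contains a nonzero polynomial independent of $z_j$, and again almost every circle is free of zeros. By Sard's theorem it is therefore enough to prove the following: apart from finitely many $\lambda$, a common factor of $F$ and $\widetilde F$ forces $\mu$ into a finite set independent of $\lambda$.

Let $h=\sum h_kz^k$ be an irreducible common factor. Then $h$ and $\widetilde h$ both divide $F$. For $\xi\ne0$, the initial form of a Laurent polynomial is the sum of those terms whose exponents maximize $\xi\cdot k$. Initial forms are multiplicative, and those of $F$ do not depend on $\lambda$. So, up to factors $cz^k$, all initial forms of $h$ and $\widetilde h$ belong to a finite list which depends only on $f$.

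If the Newton polytope of $h$ has dimension less than $d$, then $h$ is itself in the list, and it divides $f-\lambda$ for only one $\lambda$. Otherwise each edge $[k,l]$ of this polytope is a proper face. Then $k-l$, the ratio $|h_k/h_l|$, and the corresponding ratio $|h_k/h_l|e^{2\mu\cdot(k-l)}$ for $\widetilde h$ all lie in fixed finite sets. The edges span $\R^d$, so only finitely many $\mu$ are possible.
\end{proof}

The next lemma is in the spirit of Coburn's lemma \cite{Cob}, in the setting of ordered groups introduced by Helson and Lowdenslager \cite{HL}.

\begin{lemma}\label{half}
Let $\nu\in\R^d$ have rationally independent coordinates. Let $F\ne0$ be a Laurent polynomial such that $J(\tau)=\int\log|F(e^{\tau\nu}z)|$ satisfies $J'(0)=0$. Suppose that the $u_n$ are finitely supported in $\{\nu\cdot x\leqslant t\}$ and that $Fu_n\to g$ weakly in $\ell^2$. If $g$ is supported in $\{\nu\cdot x\geqslant t'\}$ with $t'>t$, then $g=0$.
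\end{lemma}

\begin{proof}
Passing to convex combinations, we may assume that $Fu_n\to g$ in norm. Fix $\tau>0$ and write $v_\tau(x)=e^{\tau\nu\cdot x}v(x)$. Since $\nu\cdot x$ is uniformly bounded above on the supports of the $Fu_n$, also $F_\tau(u_n)_\tau\to g_\tau$ in norm, and $g$ is supported in a slab.

For $z\in\T^d$, the function $w\mapsto e^{-tw}u_n(e^{w\nu}z)$ is bounded and holomorphic in the right half-plane. Apply Poisson's inequality to the $p$-th power of its modulus and integrate in $z$. This gives $\int|(u_n)_\tau|^p\leqslant e^{pt\tau}\int|u_n|^p$ for $p>0$. Small negative powers of $|F|$ and $|F_\tau|$ are integrable. So for small $p$ we may pass to the limit by H\"older's inequality, and we get the first of the inequalities
\begin{equation}\label{twoineq}
\int|g_\tau/F_\tau|^p\leqslant e^{pt\tau}\int|g/F|^p,\qquad \int|g_\tau|^p\geqslant e^{pt'\tau}\int|g|^p.
\end{equation}
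The second follows in the same way from finite truncations of $g$, using the half-plane $\operatorname{Re}w<\tau$.

Suppose that $g\ne0$. As $g$ is supported in a slab, we have $g(z)=\int_\R\omega(s)g(e^{is\nu}z)\,ds$ for a Schwartz function $\omega$ with compactly supported Fourier transform. Hence $g$ is real analytic along almost every orbit of the flow $z\mapsto e^{is\nu}z$. Its zero set is thus invariant up to a null set. The flow is ergodic, so $g\ne0$ almost everywhere on $\T^d$. The same is true of $g_\tau$. By dominated convergence, as $p\to0$ both $\int|g|^p$ and $\int|g/F|^p$ tend to $1$, and
$$\frac1p\int\big(|g|^p-|g/F|^p\big)=\int|g|^p\,\frac{1-|F|^{-p}}p\to J(0).$$
The corresponding expression for $g_\tau$ and $F_\tau$ tends to $J(\tau)$. Subtract the inequalities (\ref{twoineq}), divide by $p$, and let $p\to0$. We find $J(\tau)\geqslant J(0)+(t'-t)\tau$ for all $\tau>0$, which contradicts $J'(0)=0$.
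\end{proof}

\section{Large Minors on Polytopes}

In Sections 3 and 4, $Q$ is a compact convex $d$-dimensional polytope, or the compact region bounded by a simple polygon if $d=2$. We assume that the outer unit normal of each facet has rationally independent coordinates. Let $\Sigma$ be the union of the faces of dimension at most $d-2$, and put
$$\Lambda=LQ\cap\Z^d,\qquad \partial\Lambda=(\Lambda+S)\setminus\Lambda.$$
Then $|\Lambda|$ has order $L^d$ and $|\partial\Lambda|=O(L^{d-1})$.

\subsection{Adding All Boundary Rows}

\begin{lemma}\label{count}
Let $\lambda$ be regular, let $\mu$ minimize $N(\lambda,\cdot)$, and put $F(z)=f(e^\mu z)-\lambda$. Let $V_L$ be a subspace of $F\cdot\ell^2(\Lambda)$ on which $\|g|_\Lambda\|\leqslant L^{-1}\|g\|$. Then $\dim V_L=o(L^{d-1})$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{poincare}
\|u\|\leqslant CL\|Fu\|,\qquad u\in\ell^2(\Lambda),
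\end{equation}
a discrete form of H\"ormander's inequality for operators with constant coefficients. If $q$ is a polynomial of degree at most $n$ in one variable and $a\in\C$, then $\|q\|\leqslant(n+1)\|(z-a)q\|$. To see this, solve for the coefficients of $q$ from the top if $|a|\leqslant1$, and from the bottom otherwise. Now fix all variables except $z_j$ and expand $z_j\partial_jF/F$ in partial fractions. After integration we get $\|(z_j\partial_jF)u\|\leqslant CL\|Fu\|$. Since $\lambda$ is regular, $|F|^2+\sum|z_j\partial_jF|^2\geqslant c$ on $\T^d$, and (\ref{poincare}) follows.

Fix a small $\zeta>0$. Let $Z$ consist of the points of $\partial\Lambda$ within distance $\zeta L$ of $L\Sigma$ or within distance $\zeta$ of $LQ$. By Weyl's equidistribution theorem, $|Z|\leqslant C\zeta L^{d-1}$ for large $L$, with $C$ independent of $\zeta$. Let $\Pi$ be the orthogonal projection onto $\{g\in V_L:g|_Z=0\}$. It is enough to show that $\operatorname{rank}\Pi=o(L^{d-1})$. We have
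$$\operatorname{rank}\Pi=\sum_{y\in\Lambda\cup\partial\Lambda}\|\Pi\delta_y\|^2,$$
and $\Lambda$ contributes at most $L^{-2}\operatorname{rank}\Pi$ to the sum. So it suffices that $\max_{y\in\partial\Lambda}\|\Pi\delta_y\|\to0$.

If this fails, then along a subsequence there are unit vectors $g_L=Fu_L$ in the range of $\Pi$ and points $y_L\in\partial\Lambda\setminus Z$ with $|g_L(y_L)|\geqslant c$. Translate $y_L$ to the origin. In a ball of radius $c'L$ the polytope is then a half-space $\{\nu\cdot x\leqslant t_L\}$, with $t_L$ bounded. We may assume that $\nu$ is fixed, $t_L\to t$, and $g_L\to g$ weakly. Then $g\ne0$, and $g$ is supported in $\{\nu\cdot x\geqslant t+\zeta\}$.

Let $\chi_L$ be a cutoff function on $\Z^d$, supported in the above ball, equal to $1$ on the ball of half the radius, and with Lipschitz constant $O(1/L)$. Put $u_L'(x)=\chi_L(x)u_L(x)$. By (\ref{poincare}), $Fu_L'$ is bounded in $\ell^2$. It converges to $g$ at each lattice point, and hence weakly. For large $L$, the support of $u'_L$ lies in $\{\nu\cdot x\leqslant t+\zeta/2\}$. Since the gradient of $N(\lambda,\cdot)$ vanishes at $\mu$, this contradicts Lemma \ref{half}.
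\end{proof}

Fix a disk $\B\subset\C$. Choose $\kappa_0$ such that $|\mu\cdot(x-y)|\leqslant\kappa_0L$ for all $x,y\in\Lambda\cup\partial\Lambda$ and all minimizers $\mu$ belonging to points of $\B$. Let $\kappa>\kappa_0$, $\eta=e^{-\kappa L}$ and $M=T_\Lambda-\lambda$. For $X\subset\partial\Lambda$ define
\begin{align*}
\Psi_X(\lambda)&=\frac1{2|\Lambda|}\log\det\big(M^*M+\eta^2T_{X,\Lambda}^*T_{X,\Lambda}\big),\\
\Psi^+(\lambda)&=\frac1{2|\Lambda|}\log\det\big(M^*M+\eta^2\big).
\end{align*}
The Cauchy--Binet formula gives
\begin{equation}\label{CB}
e^{2|\Lambda|\Psi_X}=\sum_{I\subset\Lambda\cup X,\ |I|=|\Lambda|}\eta^{2|I\setminus\Lambda|}|D_{I,\Lambda}|^2.
\end{equation}
So $\Psi_X$ is subharmonic and increases with $X$. Moreover
$$U_\Lambda\leqslant\Psi_X\leqslant\Psi^+\leqslant\log(2+|\lambda|),$$
so all these functions are uniformly integrable on $\B$.

\begin{proposition}\label{allrows}
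For every $\kappa>\kappa_0$, both $\Psi_{\partial\Lambda}$ and $\Psi^+$ converge to $\Phi$ in $L^1(\B)$.
\end{proposition}

\begin{proof}
By Lemma \ref{regular}, it suffices to prove convergence at each regular $\lambda\in\B$. Let $\mu$ and $F$ be as in Lemma \ref{count}. We have
$$\det(M^*M+\eta^2)=\sum_{I,J\subset\Lambda,\ |I|=|J|}\eta^{2|\Lambda\setminus I|}|D_{I,J}|^2.$$
By (\ref{gauge}), this sum does not decrease if we replace $T$ by $T^\mu$ and $\eta$ by $e^{\kappa_0L}\eta$. So Lemma \ref{szego} gives $\limsup\Psi^+(\lambda)\leqslant\Phi(\lambda)$.

Likewise (\ref{CB}) does not increase if we replace $T$ by $T^\mu$ and $\eta$ by $\eta'=e^{-\kappa_0L}\eta$. Let $\mathcal F$ be multiplication by $F$, from $\ell^2(\Lambda)$ into $\ell^2(\Lambda\cup\partial\Lambda)$. Let $W$ be the compression of $1_\Lambda+\eta'^21_{\partial\Lambda}$ to the range of $\mathcal F$. Then
$$e^{2|\Lambda|\Psi_{\partial\Lambda}(\lambda)}\geqslant\det(\mathcal F^*\mathcal F)\det W.$$
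An orthonormal basis $e_j$ of eigenvectors of $\mathcal F^*\mathcal F$ satisfies $\sum|e_j(z)|^2=|\Lambda|$ on $\T^d$. By Jensen's inequality,
$$\log\det(\mathcal F^*\mathcal F)=\sum_j\log\int|F|^2|e_j|^2\geqslant|\Lambda|\int\log|F|^2=2|\Lambda|\Phi(\lambda).$$
The eigenvalues of $W$ lie in $[\eta'^2,1]$. At most $|\partial\Lambda|$ of them differ from $1$, and by Lemma \ref{count} only $o(L^{d-1})$ are less than $L^{-2}$. Thus $\log\det W=o(L^d)$ and $\liminf\Psi_{\partial\Lambda}(\lambda)\geqslant\Phi(\lambda)$.
\end{proof}

\subsection{Adding Separated Rows and Columns}

Write $\psi(X)=\int_\B\Psi_X$ and $\phi=\int_\B\Phi$, with respect to area. We first show that no small set of boundary rows is indispensable.

\begin{lemma}\label{remove}
There is a constant $C_0$, independent of $\kappa$, such that for all $Z\subset\partial\Lambda$,
$$\psi(\partial\Lambda)-\psi(\partial\Lambda\setminus Z)\leqslant C_0|Z|L^{1-d}.$$
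\end{lemma}

\begin{proof}
Put $X=\partial\Lambda\setminus Z$. If $M$ is invertible, then
$$e^{2|\Lambda|(\Psi_{\partial\Lambda}-\Psi_X)}=\det\Big(1+T_{Z,\Lambda}\big(\eta^{-2}M^*M+T_{X,\Lambda}^*T_{X,\Lambda}\big)^{-1}T_{Z,\Lambda}^*\Big).$$
This increases with $\eta$, so we may take $\eta=1$. Denote its reciprocal by $\delta(\lambda)$. Then $\delta\leqslant1$ and $\delta(2)\geqslant2^{-|Z|}$. Let $\mathcal F=(T-\lambda)_{\Lambda\cup\partial\Lambda,\Lambda}$, and let $\Pi$ be the orthogonal projection onto its range. Then
$$\delta=\frac{\det(\mathcal F^*(1-1_Z)\mathcal F)}{\det(\mathcal F^*\mathcal F)}=\det(1-\Pi)_{Z,Z}.$$

Let $\B'\supset\B$ be a disk with center $2$, and let $v$ be a vertex of $P$. Order $\Lambda$ by a linear functional which is maximized on $P$ only at $v$. This shows that $K=(T-\lambda)_{\Lambda+v,\Lambda}$ is $c_v$ times the identity plus a bounded matrix which is nilpotent of order $O(L)$. Hence
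$$E(\lambda)=1-\mathcal FK^{-1}1_{\Lambda+v}$$
is a polynomial in $\lambda$ whose norm is at most $e^{CL}$ on $\B'$. It vanishes on the range of $\mathcal F$, and $1-E$ maps into that range. Therefore
$$\|(1-\Pi)g\|\leqslant\|Eg\|\leqslant e^{CL}\|(1-\Pi)g\|.$$
So the function $w=\log\det(E^*E)_{Z,Z}$, which is subharmonic by Cauchy--Binet, satisfies
$$\log\delta\leqslant w\leqslant\log\delta+2CL|Z|$$
on $\B'$. In particular $2CL|Z|-w$ is nonnegative and superharmonic there, and its value at the center is $O(L|Z|)$. Its integral over $\B$ is thus $O(L|Z|)$. It follows that $\int_\B\log(1/\delta)=O(L|Z|)$.
\end{proof}

From now on $\kappa=\kappa_0+1$, unless another value is shown as a superscript.

\begin{lemma}\label{small}
Let $\beta,\sigma>0$, and let $L$ be large. For every $Z\subset\partial\Lambda$ with $|Z|\leqslant\beta L^{d-1}$ there is $X\subset\partial\Lambda\setminus Z$ such that $|X|\leqslant\sigma L^{d-1}$ and $\psi(X)\geqslant\phi-2C_0\beta$.
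\end{lemma}

\begin{proof}
Suppose that sets $Z_L$ violate this for infinitely many $L$. Let $\kappa_L\to\infty$ so slowly that $\psi^{\kappa_L}(\partial\Lambda)\to\phi$, which is possible by Proposition \ref{allrows}. By Lemmas \ref{compact} and \ref{remove}, we may assume that $v_L=\Psi^{\kappa_L}_{\partial\Lambda\setminus Z_L}$ converges to a subharmonic function $v$ with $\int_\B v\geqslant\phi-C_0\beta$, and that $v_L(\lambda)\to v(\lambda)>-\infty$ on a set $\B_0$ of full measure in $\B$.

Fix $\lambda\in\B_0$. The sum (\ref{CB}) for $v_L$ has $\exp O(L^{d-1}\log L)$ terms. The index $I=I_L(\lambda)$ of its largest term therefore satisfies
$$\log|D_{I,\Lambda}(\lambda)|-\kappa_LL|I\setminus\Lambda|\geqslant|\Lambda|(v(\lambda)-o(1)).$$
Since $|D_{I,\Lambda}|\leqslant C^{|\Lambda|}$, this forces $|I\setminus\Lambda|=o(L^{d-1})$.

Choose $\lambda_1,\lambda_2,\ldots\in\B_0$ such that the points $(\lambda_i,v(\lambda_i))$ are dense in the graph of $v|_{\B_0}$. Put $X_L=\bigcup_{i\leqslant m_L}I_L(\lambda_i)\setminus\Lambda$, where $m_L\to\infty$ so slowly that $|X_L|=o(L^{d-1})$. By (\ref{CB}), $\liminf\Psi_{X_L}(\lambda_i)\geqslant v(\lambda_i)$ for each $i$. By Lemma \ref{compact}, a subsequence of $\Psi_{X_L}$ has a subharmonic limit $w$ with $w(\lambda_i)\geqslant v(\lambda_i)$. Upper semicontinuity gives $w\geqslant v$ on $\B_0$. Along this subsequence $\lim\psi(X_L)\geqslant\phi-C_0\beta$, a contradiction.
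\end{proof}

A set is \emph{$R$-separated} if its points are at mutual distances greater than $R$. We obtain separation from the greedy algorithm for submodular functions, analyzed as in \cite{NWF}.

\begin{lemma}\label{greedy}
Let $0<\delta<1$, $\beta=\delta/(4C_0)$ and $R\geqslant1$, and let $L$ be large. If $|Z_0|\leqslant\frac12\beta L^{d-1}$, then there is an $R$-separated set $X\subset\partial\Lambda\setminus Z_0$ with $\psi(X)\geqslant\phi-\delta$, such that at most $\frac14\beta L^{d-1}$ lattice points are within distance $R$ of $X$.
\end{lemma}

\begin{proof}
For a positive definite matrix $W$ and a row vector $t$, the quantity
$$\log\det(W+t^*t)-\log\det W=\log(1+tW^{-1}t^*)$$
decreases as $W$ increases. Consequently
\begin{equation}\label{submod}
\psi(X\cup X')-\psi(X)\leqslant\sum_{y\in X'}\big(\psi(X\cup\{y\})-\psi(X)\big).
\end{equation}
Put $\gamma(X)=\phi-\delta/2-\psi(X)$, and take $C\geqslant1$ with $\gamma(\emptyset)\leqslant C$. Choose $\sigma$ so small that $s=\sigma L^{d-1}$ satisfies
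$$(2R+1)^d\big(s\log(2C/\delta)+1\big)\leqslant\tfrac14\beta L^{d-1}$$
for large $L$. Start with $X=\emptyset$. While $\gamma(X)>\delta/2$, apply Lemma \ref{small} to the union of $Z_0$ and the $R$-neighbourhood of $X$. It gives a set $X'$ outside this union with $|X'|\leqslant s$ and $\gamma(X')\leqslant0$. By (\ref{submod}), some $y\in X'$ satisfies $\gamma(X\cup\{y\})\leqslant(1-1/s)\gamma(X)$, and we add it to $X$. The process ends after at most $s\log(2C/\delta)+1$ steps. By the choice of $\sigma$, Lemma \ref{small} applies at each of them.
\end{proof}

\begin{proposition}\label{minors}
Let $K_1,\dots,K_m$ be closed disks and $\epsilon>0$. There is $\zeta>0$ such that, for each $R$ and all large $L$, one can find

\emph{(a)} an $R$-separated set $Y\subset\partial\Lambda$ at distance at least $\zeta L$ from $L\Sigma$;

\emph{(b)} for each $i$, a point $\lambda_i\in K_i$ and disjoint sets $A_i,B_i\subset Y$ of equal size with
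$$\log|D_{\Lambda\cup A_i,\Lambda\cup B_i}(\lambda_i)|\geqslant|\Lambda|(\Phi(\lambda_i)-\epsilon).$$
\end{proposition}

\begin{proof}
Let $\B$ contain all $K_i$, and take $\delta\in(0,1)$ with $6\delta<\epsilon\min_i\operatorname{area}K_i$. We may assume $R>\max_{k\in S}|k|$. The transpose of $T$ has symbol $f(1/z)$, with the same $S$ and $\Phi$. Let $C_0$ work for both symbols, and let $\beta$ be as in Lemma \ref{greedy}.

Choose $\zeta$ so that the set $Z_0$ of points of $\partial\Lambda$ within $\zeta L$ of $L\Sigma$ has at most $\frac14\beta L^{d-1}$ elements. Lemma \ref{greedy} gives a set $X$. Add the $R$-neighbourhood of $X$ to $Z_0$ and apply the lemma to the transpose. This gives a set $X'$ and a function $\Psi'_{X'}$. Then $Y=X\cup X'$ satisfies (a).

Put $G=\eta M^{-1}$, $T_1=T_{X,\Lambda}$ and $T_2=T_{\Lambda,X'}$. For a matrix $V$ write $\mathcal H(V)=\frac1{2|\Lambda|}\log\det(1+VV^*)$. Off the eigenvalues of $T_\Lambda$,
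$$\Psi_X=U_\Lambda+\mathcal H(T_1G),\quad\Psi'_{X'}=U_\Lambda+\mathcal H(GT_2),\quad\Psi^+=U_\Lambda+\mathcal H(G).$$
We claim that $\Theta=U_\Lambda+\mathcal H(T_1GT_2)$ satisfies
\begin{equation}\label{twosided}
\Psi_X+\Psi'_{X'}-\Psi^+\leqslant\Theta\leqslant\Psi^+.
\end{equation}
The right inequality holds because $T_1$ and $T_2$ are contractions. The left one is a form of the submodularity of Gaussian channel capacities \cite{PE}. To prove it, note that $T_1(1+W)T_1^*\leqslant1+T_1WT_1^*$ for $W\geqslant0$. Equivalently,
$$T_1^*(1+T_1WT_1^*)^{-1}T_1\leqslant(1+W)^{-1}.$$
On differentiating, we see that $\log\det(1+W)-\log\det(1+T_1WT_1^*)$ increases with $W$. Comparing $W=GT_2T_2^*G^*$ with $W=GG^*$ proves the claim.

By (\ref{twosided}) and Proposition \ref{allrows}, $\int_\B|\Theta-\Phi|\leqslant3\delta$ for large $L$. So each $K_i$ contains a point $\lambda_i$ with $\Theta(\lambda_i)\geqslant\Phi(\lambda_i)-\epsilon/2$. Since $(T-\lambda)_{X,X'}=0$, the formulas of Cauchy--Binet and Schur give
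$$e^{2|\Lambda|\Theta}=\sum_{A\subset X,\ B\subset X',\ |A|=|B|}\eta^{2|A|}|D_{\Lambda\cup A,\Lambda\cup B}|^2.$$
There are at most $2^{|\partial\Lambda|}$ terms, and the largest one at $\lambda_i$ gives (b).
\end{proof}

\section{Large Principal Minors}

\subsection{Networks}

Call two sites $x,y\in\Z^d$ adjacent if $x-y\in S$. By (\ref{hyp}) this defines a connected undirected graph. Subsets of $\Z^d$ carry the induced graph structure.

\begin{lemma}\label{claw}
There are $v_1,v_2,v_3\in S$ such that the graph induced on $\{jv_i:j\geqslant0,\ i=1,2,3\}$ is a tree consisting of three rays issuing from $0$.
\end{lemma}

\begin{proof}
Let $p,p'$ be the endpoints of an edge of $P$. They are linearly independent. Choose $\xi$ with $\xi\cdot p<0<\xi\cdot p'$ which has a unique maximizer $v_3$ on $P$, and put $v_1=p$, $v_2=-p'$. Each $v_i$ lies on $\partial P$, so $jv_i\notin P$ for $j\geqslant2$. For $j,l\geqslant1$, the point $jv_1-lv_2$ lies in $(j+l)\partial P$, and $\xi\cdot(lv_3-jv_i)>\xi\cdot v_3$ for $i=1,2$. So none of these differences is in $P$.
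\end{proof}

A \emph{network of type $(m,\ell)$} with terminal set $Y$ is a finite set $H\subset\Z^d\setminus\Lambda$, with $H\cap\partial\Lambda=Y$, which has the following structure.

(N1) The graph induced on $H$ is a subdivision of a simple graph $\Gamma$. The terminals are pairwise nonadjacent vertices of $\Gamma$ of degree one. The paths which replace the edges of $\Gamma$ are called \emph{wires}, and each has at most $\ell$ sites.

(N2) Three interior sites of each wire are marked as \emph{switches}. Each switch $s$ has a \emph{hair} $s+v_s,\dots,s+mv_s$, where $v_s\in S$. The hairs are disjoint from each other and from $\Lambda\cup H$. In the union of $\Lambda$, $H$ and all hairs, the only edges meeting this hair are those of the path $s,s+v_s,\dots,s+mv_s$.

(N3) Any disjoint sets $A,B\subset Y$ with $|A|=|B|$ are joined by $|A|$ vertex-disjoint paths of $\Gamma$.

\begin{proposition}\label{network}
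For each $m$ there is $\ell$ with the following property. Given $\zeta,\theta>0$, there is $R$ such that, for large $L$, every $R$-separated set $Y\subset\partial\Lambda$ at distance at least $\zeta L$ from $L\Sigma$ is the terminal set of a network of type $(m,\ell)$. The network and its hairs lie within distance $\theta L$ of $LQ$.
\end{proposition}

\begin{proof}
We may decrease $\theta$ so that $\mathcal C=\{x:0<\operatorname{dist}(x,Q)<\theta\}$ is connected.

\emph{Step 1: a periodic drawing.} Draw the standard grid graph of $\Z^d$ with unit segments. In the ball of radius $1/4$ about each vertex, replace the $2d$ segments by a polygonal tree with the same endpoints and with branch points of valence three. Doing this periodically, we obtain a drawing of a cubic graph without crossings. Mark three points on each edge, using the middle third of the unit segment if the edge joins two different trees. Attach a short free segment at each marked point. Next deform the drawing periodically, in small balls about the branch points and marked points. We arrange that these points are rational and that the three arcs leaving each of them begin with segments in the directions $v_1,v_2,v_3$, in some order. Finally dilate by a large integer $n$ which makes these points integral. The choice of $n$ is made in Step 3 and depends only on $m$ and $S$.

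\emph{Step 2: the graph $\Gamma$.} Let $\Gamma_0$ be the grid graph on those points of $n\Z^d$ whose distance to $LQ$ is between $10\sqrt d\,n$ and $\theta L-n$. Keep the trees at the vertices of $\Gamma_0$ and the edges between these trees.

Near $y\in Y$ the polytope is a half-space, with outer normal $\nu$. By height we mean the signed distance to its boundary. Let $e$ be a signed coordinate vector with $\nu\cdot e\geqslant1/\sqrt d$. Take the ray in direction $e$ from a point of $n\Z^d$ nearest to $y$, and let $\hat y$ be the first vertex of $\Gamma_0$ on it. Let $v$ maximize $\nu\cdot v$ on $S$. Draw an arc which leaves $y$ in direction $v$, reaches height $2\sqrt d\,n$, moves at that height to the ray, and follows the ray. Let it end by following the unused edge, with its three marked points, which enters the tree at $\hat y$ along this ray. These arcs have length $O(n)$, and they are far apart if $R$ is large compared with $n$. The resulting graph is $\Gamma$.

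\emph{Step 3: passage to the lattice.} The vertices and marked points divide the edges into arcs. Each arc has, at each end $x$, a straight segment of length at least $2cn$ in a direction $v\in S$. Associate with the arc the sites $x+jv$ with $0\leqslant j\leqslant2cn/|v|$, for both ends. Add all sites within distance $r_0$ of what remains of the arc when end segments of length $cn$ are removed. Since $S$ generates $\Z^d$, we can fix $r_0=r_0(S)$ so that this set contains a path joining the two ends. Replace the arc by a shortest such path, which is induced. The marked points are the switches, and the hairs are placed along the free segments.

For large $n$ there are no unwanted coincidences or adjacencies between different paths or hairs. Near a common end this is Lemma \ref{claw}, and elsewhere they are at distances of order $n$. Only the terminals belong to $\partial\Lambda$, since $y+jv$ has height greater than $\max_{k\in S}\nu\cdot k$ for $j\geqslant1$. So (N1) and (N2) hold with $\ell=O(n)$, and everything lies within $\theta L$ of $LQ$.

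\emph{Step 4: disjoint paths.} It suffices to prove (N3) in $\Gamma_0$ with the pendant edges $y\hat y$ added. Pair the points of $A$ with those of $B$ in any way. For each pair we construct a random walk joining its points, so that the expected number of these walks visiting any given vertex is at most $1$. A set of vertices separating $A$ from $B$ meets every walk, so it has at least $|A|$ elements. Then (N3) follows from Menger's theorem.

The constants in this step may depend on $n,\zeta,\theta$, but not on $R$. Choose $c<\theta/8$ such that $LQ$ is a half-space in the ball of radius $8cL$ about each terminal $y$. Put $y^*=y+2cL\nu$. The points $y^*/L$ lie in a fixed compact subset of $\mathcal C$. So for each pair $(a,b)$, the points $a^*$ and $b^*$ are joined by a curve of length at most $CL$ whose $2c'L$-neighbourhood lies in $L\mathcal C$, where $0<c'\leqslant c$. Translate this curve by a vector $w$ chosen uniformly in the ball of radius $c'L$. For $y=a,b$, add the initial part which goes from $y$ to $\hat y$, then to $\hat y+dne$, and then straight to $y^*+w$. Following nearest points of $n\Z^d$, we obtain a walk in our graph.

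Let $x$ be a vertex of $\Gamma_0$ at distance $h$ from $LQ$. A middle part visits $x$ with probability $O(L^{1-d})$, and there are $O((L/R)^{d-1})$ pairs. The initial part at $y$ can visit $x$ only if $|x-y|\leqslant C_1h$, and it does so with probability $O(h^{1-d})$. There are $O(1+(h/R)^{d-1})$ such terminals. Hence the expected number of walks through $x$ is $O(h^{1-d}+R^{1-d})$. This is at most $1$ if $h$ and $R$ exceed a constant $h_0$. If $h\leqslant h_0$ and $R>2C_1h_0$, then for large $L$ only one walk can reach $x$. Finally, each terminal is on at most one walk.
\end{proof}

\subsection{The Determinants}

Let $\mathcal E$ be the set of eigenvalues of all $T_\pi$, where $\pi$ is an induced path with at most $\max(m,\ell)$ sites. It is finite and contains $0$. Fix a compact set $K\subset\C\setminus\mathcal E$. In this subsection $C$ depends only on $f,m,\ell$ and $K$. For a network $H$ of type $(m,\ell)$, put
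$$\mathcal M(\lambda)=\max\big\{|D_{(\Lambda\cup H)\setminus X}(\lambda)|:X\text{ is a set of switches}\big\}.$$
If disjoint sets $W_1,W_2$ are joined by a single edge $x_1x_2$, with $x_i\in W_i$, then expansion of the determinant gives
\begin{equation}\label{bridge}
D_{W_1\cup W_2}=D_{W_1}D_{W_2}-c_{x_1-x_2}c_{x_2-x_1}D_{W_1\setminus\{x_1\}}D_{W_2\setminus\{x_2\}}.
\end{equation}
The coefficient $c_{x_1-x_2}c_{x_2-x_1}$ is nonzero by (\ref{hyp}).

\begin{lemma}\label{close}
If $A,B\subset Y$ are disjoint and $|A|=|B|$, then
$$|D_{\Lambda\cup A,\Lambda\cup B}(\lambda)|\leqslant C^{|H|}\mathcal M(\lambda),\qquad\lambda\in K.$$
\end{lemma}

\begin{proof}
We first show that a wire can be erased at a bounded cost. Let $W\subset\Lambda\cup H$ contain the wire. Deleting its middle switch leaves two pendant paths. Let $x_0,\dots,x_q$ be one of them, where $x_0$ is an end of the wire and $x_i$ is the switch, $i\geqslant1$. For $j\geqslant-1$, let $\Delta_j$ be the determinant when only $x_0,\dots,x_j$ are kept from this path. By (\ref{bridge}), deleting and keeping $x_i$ give the determinants
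$$\chi\Delta_{i-1}\qquad\text{and}\qquad\chi\Delta_i-\chi'\Delta_{i-1},$$
where $\chi=D_{\{x_{i+1},\dots,x_q\}}$ is bounded away from $0$ on $K$ and $\chi'$ is bounded. So these two determinants control $\Delta_i$ and $\Delta_{i-1}$. Again by (\ref{bridge}), $\Delta_j=-\lambda\Delta_{j-1}-\tau_j\Delta_{j-2}$ for $j\geqslant1$, with $\tau_j\ne0$. Hence they also control $\Delta_0$ and $\Delta_{-1}$.

This holds for either state of the third switch, so we can repeat the argument on the other pendant path. Let $W'$ be $W$ without the interior of the wire and, if we wish, without a terminal at its end. We have shown that $|D_{W'}|\leqslant C\max_X|D_{W\setminus X}|$, where $X$ runs over the sets of switches of this wire.

By (N3) there are pairwise disjoint and nonadjacent induced paths $\pi_1,\dots,\pi_k$ in $H$, where $k=|A|$ and $\pi_i$ joins $a_i\in A$ to $b_i\in B$. For each $i$ let $W_i$ be one of the five sets
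\begin{equation}\label{five}
\emptyset,\quad\{a_i\},\quad\{b_i\},\quad\{a_i,b_i\},\quad\pi_i.
\end{equation}
By erasing wires one after another, we reduce $\Lambda\cup H$ to $\Lambda\cup W_1\cup\dots\cup W_k$ and some isolated sites. Each of these sites contributes a factor $-\lambda$. Since $0\notin K$,
\begin{equation}\label{erased}
|D_{\Lambda\cup W_1\cup\dots\cup W_k}|\leqslant C^{|H|}\mathcal M.
\end{equation}

Now fix $i$, write $a,b,\pi$ for $a_i,b_i,\pi_i$, and let
$$I=\Lambda\cup W_1\cup\dots\cup W_{i-1}\cup\{a_{i+1},\dots,a_k\}.$$
Define $J$ in the same way with the $b_j$. Write $[V,V']=D_{I\cup V,J\cup V'}$, with the new rows and columns placed last. The Desnanot--Jacobi identity gives
$$[a,b]\,[b,a]=[a,a]\,[b,b]-[\emptyset,\emptyset]\,[ab,ab].$$
The interior sites of $\pi$ have no neighbours in $I\cup J$. Expanding along their rows and columns, we get
$$[\pi,\pi]=\omega[a,b]+\omega'[b,a]+\alpha_0[\emptyset,\emptyset]+\alpha_1[a,a]+\alpha_2[b,b]+\alpha_3[ab,ab].$$
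Here $\omega$ and $\omega'$ are, up to sign, the products of the entries of $T$ along $\pi$ in the two directions. So their moduli lie between $C^{-|\pi|}$ and $1$. Each $\alpha_j$ is, up to sign, the determinant of a subpath times at most four entries of $T$, so $|\alpha_j|\leqslant C^{|\pi|}$. We have thus bounded both the sum and the product of $\omega[a,b]$ and $\omega'[b,a]$. It follows that
$$|[a,b]|\leqslant C^{|\pi|}\max|[W_i,W_i]|,$$
where $W_i$ runs over (\ref{five}). Apply this for $i=1,\dots,k$ in turn, and then use (\ref{erased}).
\end{proof}

The set of switches realizing $\mathcal M(\lambda)$ depends on $\lambda$. The hairs remove this dependence.

\begin{lemma}\label{hair}
Let $\lambda_1,\dots,\lambda_m\in K$. By adding to $\Lambda\cup H$ an initial segment of each hair, possibly empty, one can obtain a set $\Lambda'$ with
$$|D_{\Lambda'}(\lambda_i)|\geqslant C^{-|H|}\mathcal M(\lambda_i),\qquad i=1,\dots,m.$$
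\end{lemma}

\begin{proof}
Let $W$ be a subset of the union of $\Lambda\cup H$ and the hairs which contains a switch $s$ but no site of its hair. Let $W^j$ be $W$ together with the first $j$ sites of that hair, and put $\tau=c_{v_s}c_{-v_s}$. By (\ref{bridge}),
$$D_{W^j}=\chi_jD_W-\tau\chi_{j-1}D_{W\setminus\{s\}},\qquad0\leqslant j\leqslant m,$$
where $\chi_{-1}=0$ and $\chi_j$ is the determinant of a hair with $j$ sites. The recurrence $\chi_{j+1}=-\lambda\chi_j-\tau\chi_{j-1}$ gives
$$\chi_j\chi_{l-1}-\chi_{j-1}\chi_l=\tau^j\chi_{l-j-1},\qquad0\leqslant j<l\leqslant m,$$
which is bounded away from $0$ on $K$. So any two of the $D_{W^j}$ control both $D_W$ and $D_{W\setminus\{s\}}$. Hence, for each $\lambda\in K$, the inequality
\begin{equation}\label{good}
|D_{W^j}|\geqslant C^{-1}\max\big(|D_W|,|D_{W\setminus\{s\}}|\big)
\end{equation}
fails for at most one $j$.

We treat the switches one at a time. At each stage let $\mathcal M_i$ be the largest modulus at $\lambda_i$ of a determinant obtained from the current set by deleting some untreated switches. Initially $\mathcal M_i=\mathcal M(\lambda_i)$. To treat $s$, take a maximizing set for each $i$ and put $s$ back into it if necessary. One of the $m+1$ values of $j$ satisfies (\ref{good}) for all $m$ of these sets at their respective points $\lambda_i$. Attach that many sites at $s$. Each $\mathcal M_i$ decreases by a factor of at most $C$, and at the end $\mathcal M_i=|D_{\Lambda'}(\lambda_i)|$.
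\end{proof}

\begin{proposition}\label{principal}
Let $O_1,\dots,O_m$ be open disks and $\epsilon>0$. For all large $L$ there are points $\lambda_i\in O_i$ and a set $\Lambda'\supset\Lambda$, lying within distance $\epsilon L$ of $LQ$, such that $|\Lambda'\setminus\Lambda|\leqslant\epsilon|\Lambda|$ and
$$\log|D_{\Lambda'}(\lambda_i)|\geqslant|\Lambda|(\Phi(\lambda_i)-2\epsilon),\qquad i=1,\dots,m.$$
\end{proposition}

\begin{proof}
The order of the choices matters. First take $\ell$ from Proposition \ref{network}; this determines $\mathcal E$. Choose closed disks $K_i\subset O_i\setminus\mathcal E$. Let $C\geqslant e$ be a constant for Lemmas \ref{close} and \ref{hair} with $K=\bigcup K_i$. Next choose $\theta<\epsilon$ so that, for large $L$, at most $\epsilon|\Lambda|/(2\log C)$ sites outside $\Lambda$ are within $\theta L$ of $LQ$. Then take $\zeta$ from Proposition \ref{minors}, and finally $R$ from Proposition \ref{network}.

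For large $L$ we obtain $Y,\lambda_i,A_i,B_i$ and a network $H$ with terminal set $Y$. Lemmas \ref{close} and \ref{hair} give a set $\Lambda'$ with
$$|D_{\Lambda'}(\lambda_i)|\geqslant C^{-2|H|}|D_{\Lambda\cup A_i,\Lambda\cup B_i}(\lambda_i)|.$$
By the choice of $\theta$, we have $C^{2|H|}\leqslant e^{\epsilon|\Lambda|}$ and $|\Lambda'\setminus\Lambda|\leqslant\epsilon|\Lambda|$.
\end{proof}

\section{The Eigenvalue Distribution}

\subsection{Prescribed Shapes}

\begin{theorem}\label{main1}
Suppose $f$ satisfies (\ref{hyp}). Let $\Omega$ be a bounded convex domain in $\R^d$, or a Jordan domain if $d=2$. There is a F{\o}lner sequence $\Lambda_L$, $L\in\mathbb N$, such that $\Lambda_L$ and $L\Omega\cap\Z^d$ differ only within distance $o(L)$ of $L\partial\Omega$, and
$$U_{\Lambda_L}\to\Phi\ \text{ in }L^1_{\rm loc}(\C),\qquad\rho_{\Lambda_L}\to\rho_f\ \text{ weakly}.$$
\end{theorem}

\begin{proof}
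Approximate $\Omega$ by convex polytopes, or approximate the Jordan curve $\partial\Omega$ uniformly by simple polygons. This gives sets $Q_m$ such that $\partial Q_m$ and $Q_m\triangle\Omega$ lie within $1/m$ of $\partial\Omega$. After a small rotation, each facet normal of $Q_m$ has rationally independent coordinates.

Let the disks $O_1,O_2,\dots$ form a basis for the topology of $\C$. Apply Proposition \ref{principal} to $Q_m$, the disks $O_1,\dots,O_m$ and $\epsilon=1/m$, where $m=m(L)$ tends to infinity sufficiently slowly. The resulting sets $\Lambda_L$ form a F{\o}lner sequence of the required shape. For each $i$ there are points $\lambda_{i,L}\in O_i$ with
$$U_{\Lambda_L}(\lambda_{i,L})\geqslant\Phi(\lambda_{i,L})-o(1).$$

Let $v$ be a subsequential limit of $U_{\Lambda_L}$ as in Lemma \ref{compact}. By Theorem \ref{upper}, $v\leqslant\Phi$ almost everywhere. By Lemma \ref{compact} and the continuity of $\Phi$, each $\overline{O_i}$ contains a point where $v\geqslant\Phi$. These points are dense and $v-\Phi$ is upper semicontinuous, so $v\geqslant\Phi$ everywhere. Thus the whole sequence converges to $\Phi$ in $L^1_{\rm loc}$. The measures $\rho_{\Lambda_L}$ are supported in a fixed disk, so their weak convergence follows on taking Laplacians.
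\end{proof}

\subsection{Generic Shapes}

Let $d=2$, and let $\mathcal J$ be the space of injective continuous maps $\gamma:\T\to\R^2$ with the uniform metric. It is a $G_\delta$ subset of $C(\T,\R^2)$, and hence a Baire space. Let $\Omega_\gamma$ be the domain bounded by $\gamma$. Fix a center of dilation $x_0\in\R^2$ and put
$$\Lambda_L(\gamma)=(x_0+L\Omega_\gamma)\cap\Z^2.$$

\begin{theorem}\label{main2}
Suppose $f$ satisfies (\ref{hyp}) with $d=2$. For each $\gamma$ in a dense $G_\delta$ subset of $\mathcal J$, there is an infinite set $\mathcal L\subset\mathbb N$ such that
$$U_{\Lambda_L(\gamma)}\to\Phi\ \text{ in }L^1_{\rm loc}(\C),\qquad\rho_{\Lambda_L(\gamma)}\to\rho_f\ \text{ weakly},$$
as $L\to\infty$ in $\mathcal L$. If $x_0\notin\mathbb Q^2$, then $\mathcal L$ can be taken of upper density one.
\end{theorem}

\begin{proof}
Suppose first that $x_0\notin\mathbb Q^2$. Let $\mathcal G_n$ be the interior of the set of curves for which there is an integer $L_n\geqslant n$ with
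\begin{equation}\label{block}
\int_{|\lambda|<n}|U_{\Lambda_L(\gamma)}-\Phi|<\frac1n\qquad\text{for }L_n\leqslant L\leqslant nL_n.
\end{equation}
If $\gamma\in\bigcap\mathcal G_n$, the union of these blocks of integers is the required set $\mathcal L$. So we only need to show that $\mathcal G_n$ is dense.

Fix $\gamma$ and $\delta>0$, and let $\Lambda_L$ be given by Theorem \ref{main1} for $\Omega_\gamma$. If $L_n$ is large, these sets satisfy (\ref{block}). Consider the points $(x-x_0)/L$ with $x\in\Z^2$ and $L_n\leqslant L\leqslant nL_n$. They form a discrete set, and they are pairwise distinct because $x_0\notin\mathbb Q^2$. Colour such a point black if $x\in\Lambda_L$, and white otherwise.

Let $p_1,\dots,p_k$ be the black points outside $\Omega_\gamma$ together with the white points in $\overline{\Omega_\gamma}$. For large $L_n$ they are at distance less than $\delta$ from the curve. The curve is the boundary of both complementary domains. So we can choose $q_i$ with $|q_i-p_i|<\delta$, strictly inside the curve if $p_i$ is black and strictly outside if $p_i$ is white. After small changes of the $q_i$, the moving points $p_i+t(q_i-p_i)$, $0\leqslant t\leqslant1$, never collide with each other or with the other coloured points.

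Extend their velocities to a smooth time-dependent vector field of length at most $\delta$, supported in small disjoint disks about the moving points. Its time-one map $h$ sends $p_i$ to $q_i$, fixes the other coloured points, and moves no point by more than $\delta$. The Jordan curve $\gamma'=h^{-1}\circ\gamma$ is therefore within $\delta$ of $\gamma$. It has all black points strictly inside and all white points strictly outside, and so does every sufficiently close Jordan curve $\gamma''$. Hence $\Lambda_L(\gamma'')=\Lambda_L$ throughout the block, and $\gamma'\in\mathcal G_n$.

If $x_0\in\mathbb Q^2$, the same proof applies with each block replaced by the single value $L_n$.
\end{proof}

\section{Further questions}

The sets in Theorem \ref{main1} depend on $f$ and have a rough boundary. For a polytope with irrational facets and no added sites, Proposition \ref{allrows} gives the amoeba formula for the determinant regularized at the level $e^{-\kappa L}$, for every large $\kappa$. Only superexponentially small singular values can therefore make the formula fail there, and our method does not exclude them.

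\begin{open1}
Does $\rho_{L\Omega\cap\Z^d}$ converge to $\rho_f$ along all $L$ when $\Omega$ is a ball, a polytope with irrational facets, or a generic Jordan domain?
\end{open1}

The symmetry of $S$ enters Section 4 through the nonzero coefficient in (\ref{bridge}). Lemma \ref{half} uses that the symbol is scalar.

\begin{open2}
Does Theorem \ref{main1} hold whenever $0$ is an interior point of the Newton polytope of $f$? For which matrix-valued symbols does it hold?
\end{open2}

\end{document}
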